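\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\cU{\mathcal U}
\newcommand\eps{\varepsilon}
\newcommand\htop{h_{\operatorname{top}}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}

\title{Horseshoes of optimal entropy\\ without homoclinic tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Near a long periodic orbit with weak domination, a $C^1$-small perturbation can create a horseshoe whose entropy reaches the bound coming from Ruelle's inequality. Buzzi, Crovisier and Fisher proved this by unfolding a carefully prepared homoclinic tangency. We give a short proof which uses no tangency and no control of invariant manifolds, and which treats dissipative, volume-preserving and symplectic diffeomorphisms together. Period doublings provide orbits of arbitrarily large period, and along one of them a single shear produces the horseshoe.
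\end{abstract}

\tableofcontents

\section{Introduction}

Ruelle's inequality bounds the entropy of a measure in terms of its Lyapunov exponents. Buzzi, Crovisier and Fisher \cite{BCF} showed that, in the absence of domination, the corresponding bound for a periodic orbit is reached by a horseshoe after a local $C^1$-perturbation. From this they derived entropy formulas for generic conservative diffeomorphisms without a dominated splitting, and the non-existence of measures of maximal entropy for these maps. The purpose of this paper is to prove their theorem by elementary means.

\subsection{Horseshoes near orbits with weak domination}

Let $f$ be a $C^1$-diffeomorphism of a closed Riemannian manifold $M$ of dimension $d$. For a periodic point $p$, let $\Delta^+$ be the sum of its positive Lyapunov exponents and $-\Delta^-$ the sum of the negative ones, counted with multiplicity. Set
$$\Delta(f,p):=\min(\Delta^+,\Delta^-).$$
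A non-trivial invariant splitting $E\oplus F$ over the orbit of $p$ is \emph{$N$-dominated} if $|Df^nw|\le\frac12|Df^nv|$ for all $n\ge N$ and all unit vectors $w\in E$, $v\in F$ based at the same point. A \emph{horseshoe} is a transitive, locally maximal hyperbolic set homeomorphic to the Cantor set.

\begin{maintheorem}[\cite{BCF}]
Let $\cU$ be a $C^1$-neighborhood of $f$. There are $N,T\ge1$ such that the following holds for each periodic point $p$ of period at least $T$ whose orbit carries no $N$-dominated splitting, and each neighborhood $V$ of this orbit. Some $g\in\cU$, with $g\circ f^{-1}$ supported in $V$, has a horseshoe $K\subset V$ satisfying
$$\htop(g,K)\ge\Delta(f,p).$$
When $f$ preserves a volume form or a symplectic form, $g$ can be taken to preserve the same form.
\end{maintheorem}

We prove this statement in full, including the case $\Delta(f,p)=0$, where $p$ may be a sink or a source. The paper \cite{BCF} also states a variant for subbundles, and its Theorem 4.1 adds information on homoclinic relations: $K$ contains $p$, and a given relation with another orbit survives. These complements are not considered here.

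\subsection{Earlier work and the present proof}

The creation of horseshoes by fast oscillations goes back to Newhouse \cite{Newhouse}. Entropy estimates of this kind were developed by Catalan and Tahzibi \cite{CT}, and Catalan \cite{Catalan} reached the optimal bound for symplectic maps by a non-local perturbation. The proof in \cite{BCF} rests on Gourmelon's creation of tangencies \cite{G1}, on his Franks lemma preserving invariant manifolds \cite{G2}, on the mixing of exponents of Bochi and Bonatti \cite{BB}, and on the conservative versions of these results and of local linearization, which fill a separate paper \cite{BCF2}.

None of these results is used below. Besides linear algebra and the existence of standard charts, we quote only the textbook properties of domination and hyperbolicity stated in Section~\ref{s.prelim}. We work with the derivative cocycle along the orbit of $p$, in three steps.
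\begin{enumerate}
\item \emph{Doubling the period.} A small perturbation has the eigenvalue $-1$. This gives an orbit of twice the period, along which the original derivative can be restored. The operation can be repeated, and its cost does not accumulate. We may thus perturb independently during as many turns around the orbit as we wish.
\item \emph{Rotations.} With a fixed number of turns, every rotation is realized up to a scalar factor.
\item \emph{The horseshoe.} Many expanding and contracting turns, followed by a cyclic permutation of the axes and one shear, give a return map described by the scalar equation
$$\eps\sin y_t=a^{-1}y_{t+u}-b\,y_{t-s}$$
with $a^{-1}$ and $b$ exponentially small. The contraction principle solves it.
\end{enumerate}

\paragraph{\it Sources of the ideas.}
Combining Newhouse's oscillations with a cyclic permutation of the axes is the central idea of \cite{BCF}, and we keep it. Restoring the derivative along a new orbit is also done there. Our analysis of the return map is the anti-integrable limit of Aubry and Abramovici \cite{AA} (see \cite{JLM} for higher-order equations), together with a quadratic form as in \cite{Lewowicz}. Lemma~\ref{l.cutoff} is a form of Franks' lemma \cite{Franks}. Lemma~\ref{l.mane} is an argument of Ma\~n\'e \cite{Mane} (see also \cite{BV}), Lemma~\ref{l.transition} is a quantitative relative of Selgrade's theorem \cite{Selgrade}, and Lemma~\ref{l.saddle} follows Pliss \cite{Pliss}. Proposition~\ref{p.rotation} is close to results of \cite{BDP,BGV} and to the theory of open semigroups \cite{ST}. Its proof lowers the norms of exterior powers as in \cite{BV} and then corrects the remaining distortion in the spirit of \cite{BN}. What we contribute is the replacement of homoclinic orbits by period doubling, and short proofs of the three steps that are valid in all settings at once.

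\subsection{Outline}
Section~\ref{s.prelim} fixes the notation. Section~\ref{s.tools} contains the first two steps. In Section~\ref{s.main} we build the horseshoe for the linear cocycle and carry it to the manifold.

\section{Preliminaries}\label{s.prelim}

The periodic points of a circle diffeomorphism have bounded periods, so the Main Theorem is vacuous for $d=1$ and large $T$. We assume $d\ge2$.

\paragraph{Linear algebra.}
In the symplectic case, $\omega:=\sum_{j\le d/2}dx_j\wedge dx_{j+d/2}$. In the two other cases, including the dissipative one, $\omega$ is the standard volume form of $\RR^d$. Let $G$ be the group of linear maps preserving $\omega$, so that $G=Sp(d,\RR)$ or $SL(d,\RR)$. It is connected, is stable under transposition, and spans the space of matrices. We call \emph{rotations} the orthogonal elements of $G$. They form a compact connected group, which is transitive on the unit sphere. A \emph{positive} matrix is a symmetric positive definite one. The polar factors of an element of $G$, and the real powers of its positive factor, lie in $G$.

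An invertible matrix (symplectic, in the symplectic case) has a singular value decomposition $k_1Dk_2$, with $k_1,k_2$ rotations and $D$ diagonal. For $G=SL(d,\RR)$ the moduli of the entries of $D$ can be put in decreasing order. For $G=Sp(d,\RR)$ the first $d/2$ entries can be taken to be the largest.

\paragraph{Cocycles.}
A sequence $A=(A_i)_{i\in\ZZ}$ in $GL(d,\RR)$ is \emph{bounded by $C$} if $\|A_i^{\pm1}\|\le C$ for all $i$. We write $A_i^n:=A_{i+n-1}\cdots A_i$ and $A^n:=A^n_0$. A \emph{cocycle} is such a sequence together with a period $\ell$, not necessarily minimal. In the symplectic case we require $A_i\in G$. The Lyapunov exponents are the numbers $\frac1\ell\log|\mu|$, for $\mu$ an eigenvalue of $P:=A^\ell$. They define $\Delta^\pm$ and $\Delta(A)$ as before.

\emph{Throughout, the constants implied by $O(\cdot)$ depend only on $d$ and $C$, and $\eps$ is small in terms of $d$ and $C$.}

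\paragraph{Dominated splittings.}
The definition applies to invariant splittings $\RR^d=E_i\oplus F_i$ of any bounded sequence. We use two standard facts \cite[Appendix B.1]{BDV}.
\begin{itemize}
\item[--] \emph{Uniqueness.} A sequence has at most one dominated splitting with given dimensions. In particular, a dominated splitting of an $\ell$-periodic sequence is $\ell$-periodic.
\item[--] \emph{Persistence.} Given $d,C,N_0$, there are $\delta_0>0$ and $N\ge N_0$ such that, if $A,B$ are bounded by $C$, $\sup_i\|A_i-B_i\|\le\delta_0$ and $B$ has an $N_0$-dominated splitting, then $A$ has an $N$-dominated splitting.
\end{itemize}
(The constants are uniform because the $N_0$-dominated sequences bounded by $C$ form a compact shift-invariant set.)

\paragraph{Uniform hyperbolicity.}
We use two more standard facts \cite{KH,Lewowicz}.
\begin{itemize}
\item[--] \emph{Cone criterion.} A compact invariant set of a diffeomorphism $F$ of $\RR^d$ is hyperbolic if there is a non-degenerate quadratic form $q$ such that $q\circ DF-q$ is positive definite at each of its points.
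\item[--] \emph{Stability.} If $K$ is a horseshoe of $F$, any diffeomorphism $C^1$-close to $F$ on a neighborhood of $K$ has a horseshoe near $K$ with conjugate dynamics.
\end{itemize}

\paragraph{Chains, products and deformations.}
We will perturb single vectors, then linear maps, then diffeomorphisms.

\begin{definition}
Let $A$ be a cocycle with period $\ell$.
\begin{itemize}
\item[--] An \emph{$\eps$-chain} is a finite sequence of non-zero vectors with $|x_{i+1}-A_ix_i|\le\eps|A_ix_i|$. (This makes sense for any sequence $A$.)
\item[--] An \emph{$\eps$-product of length $n$} is a matrix $(h_{n\ell-1}A_{n\ell-1})\cdots(h_0A_0)$ with $h_i\in G$ and $\|h_i-I\|\le\eps$.
\item[--] An \emph{$\eps$-deformation} is a map $(i,x)\mapsto(i+1,\phi_i(A_ix))$ of $\ZZ/\ell\ZZ\times\RR^d$, where each $\phi_i$ is a smooth, compactly supported diffeomorphism preserving $\omega$, with $\|D\phi_i-I\|\le\eps$.
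\end{itemize}
\end{definition}

The rotations are transitive on the sphere and $h\mapsto he_1$ is a submersion from $G$ to $\RR^d$. Hence, for any $\eps$-chain,
\begin{equation}\label{e.chain}
x_{i+1}=h_iA_ix_i\quad\text{for some } h_i\in G \text{ with }\|h_i-I\|=O(\eps).
\end{equation}
Chains do not refer to $G$, and this is why the symplectic case needs no separate argument. Note also that $\eps$-products can be multiplied, their lengths adding up, and that conjugating an $\eps$-deformation by a homothety gives an $\eps$-deformation.

\section{Perturbative tools}\label{s.tools}

\subsection{Cutting off}

\begin{lemma}\label{l.cutoff}
Let $Z$ be a smooth vector field on $\RR^d$ preserving $\omega$, with $Z(0)=0$ and $\|DZ\|\le\eps$. For any $R>0$, its time-one map agrees on $B(0,R)$ with a smooth diffeomorphism $\phi$ which preserves $\omega$, is supported in $B(0,4R)$ and satisfies $\|D\phi-I\|=O(\eps)$.
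\end{lemma}

\begin{proof}
The form $\beta=\iota_Z\omega$ is closed. Its radial primitive $\alpha$, given by the Poincar\'e lemma, satisfies $|\alpha|=O(\eps|x|^2)$ and $|D\alpha|=O(\eps|x|)$. Take a bump function $\chi$ supported in $B(0,4R)$, equal to $1$ on $B(0,3R)$, with $|D^j\chi|=O(R^{-j})$ for $j=1,2$. The field $Z'$ defined by $\iota_{Z'}\omega=d(\chi\alpha)=\chi\beta+d\chi\wedge\alpha$ preserves $\omega$ and has $\|DZ'\|=O(\eps)$. Let $\phi$ be its time-one map.
\end{proof}

We call $\phi$ a \emph{cut-off} of the time-one map of $Z$. Taking $Z(x)=(\log h)x$, we can cut off any $h\in G$ close to $I$, at any scale.

\subsection{Chains in the absence of domination}

\begin{lemma}\label{l.mane}
Given $C$ and $\eps$, there is $N_0=N_0(C,\eps)$ with the following property. Let $A$ be a sequence bounded by $C$ and let $v,w$ be unit vectors with $|A^nw|\ge\frac12|A^nv|$ for some $n\ge N_0$. Then there is an $\eps$-chain $(x_i)_{0\le i\le n}$ from $v$ to a multiple of $A^nw$.
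\end{lemma}

\begin{proof}
Set $v_i=A^iv$ and $w_i=A^iw$. If $\sin\angle(v_i,w_i)\le\eps$ for some $1\le i\le n$, follow the orbit of $v$, jump at time $i$ to the projection of $v_i$ on $\RR w_i$, and follow the orbit of this vector. Otherwise
$$|v_i+tw_i|\ge\eps t|w_i|\qquad\text{for all } t\ge0,\ 1\le i\le n.$$
Put $t_i=\eps C^{-2}(1+\eps^2)^{i-1}$, and choose $N_0\geq2$ such that $t_{N_0-1}\ge2\eps^{-2}$. Define $x_0=v$, $x_i=v_i+t_iw_i$ for $0<i<n$, and $x_n=t_{n-1}w_n$. The first jump has size $t_1|w_1|\le\eps|v_1|$. For $0<i<n$, the jump from $A_ix_i=v_{i+1}+t_iw_{i+1}$ to $x_{i+1}$ has size at most $\eps^2t_i|w_{i+1}|\le\eps|A_ix_i|$; for the last jump this follows from $|v_n|\le2|w_n|$.
\end{proof}

\begin{lemma}\label{l.transition}
Let $A$ be a cocycle bounded by $C$ with no $N_0(C,\eps)$-dominated splitting. For any non-zero subspaces $E,F$ with $\dim E+\dim F=d$, there is an $O(\eps)$-product $\tau$ with $\tau F\cap E\neq\{0\}$. Its length is bounded independently of $E$ and $F$.
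\end{lemma}

\begin{proof}
Suppose that no $\eps$-chain goes from $F$ to $E$ between two times that are multiples of $\ell$. For $r\ge1$, let $(F_i^r)$ and $(E^r_i)$ be the invariant families with $F^r_{-r\ell}=F$ and $E^r_{r\ell}=E$. By Lemma~\ref{l.mane},
$$|A_i^nw|\le\tfrac12|A_i^nv|$$
for all unit $w\in E_i^r$, $v\in F_i^r$, whenever $n\ge N_0$ and $-r\ell\le i<i+n\le r\ell$. Let $r\to\infty$ along a subsequence. The limit families satisfy this inequality for all $i\in\ZZ$ and $n\ge N_0$. They are therefore transverse and form an $N_0$-dominated splitting, a contradiction.

So there is an $\eps$-chain from $F$ to $E$. Moving its endpoints gives $2\eps$-chains of the same length for all nearby pairs. The set of pairs $(E,F)$ is compact, and \eqref{e.chain} concludes.
\end{proof}

\subsection{Doubling the period}

\begin{proposition}\label{p.flip}
Given $d,C,\eps$, there are $N\ge N_0(C,\eps)$ and $T\ge1$ with the following property. Let $A$ be a cocycle bounded by $C$, with period $\ell\ge T$, no $N$-dominated splitting and $\Delta(A)>0$. Then, for a suitable origin of time, there is an $O(\eps)$-chain $(x_i)_{0\le i\le\ell}$ with $x_\ell=-x_0$.
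\end{proposition}

\begin{proof}
Let $N_1=\max(N_0(C,\eps),N_0(2C,\eps))$, and let $\delta_0,N$ be given by persistence for $2C$ and $N_1$. Let $(E_i)$ be the invariant family associated with the negative exponents of $A$. Since $\Delta(A)>0$, it is non-zero and proper. Define $B_i$ as $A_i$ followed by the map equal to $e^{-\delta}I$ on $E_{i+1}$ and to $e^{\delta}I$ on $E_{i+1}^\perp$. Here $\delta\in(0,\eps)$ is fixed, independently of $A$, so that $B$ is bounded by $2C$ and is $\delta_0$-close to $A$. Then $B$ has no $N_1$-dominated splitting. It suffices to find the chain for $B$, so it does not matter that $B_i$ may fail to be symplectic.

Put $\eta=e^{-\delta\ell}$. The sequence $B$ acts as $e^{-\delta}A$ on $E$ and as $e^\delta A$ on $\RR^d/E$. So $E$ has a periodic $B$-invariant complement $F$, and both $B_i^\ell|E_i$ and $(B_i^\ell)^{-1}|F_i$ have spectral radius at most $\eta$.

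The domination inequality for $E\oplus F$ fails at some time, which we take as the origin, and for some $n\in[N_1,2N_1]$; otherwise it would hold for all $n\ge N_1$ by composition. Lemma~\ref{l.mane} gives an $\eps$-chain $(x_i)_{0\le i\le n}$ for $B$, with $x_0\in F_0$ a unit vector and $x_n\in E_n$. Let $Q=B^\ell$.

\smallskip\noindent\emph{Case 1: $|x+\eta^{-1}Qx|\le\eps|x|$ for some non-zero $x\in E_0$, or $|x+\eta^{-1}Q^{-1}x|\le\eps|x|$ for some non-zero $x\in F_0$.}
Consider the sequence $(e^{\delta i}B^ix)_{0\le i\le\ell}$, respectively $(e^{-\delta i}B^iQ^{-1}x)_{0\le i\le\ell}$. Replacing its last term by the opposite of the first gives the required chain.

\smallskip\noindent\emph{Case 2: there is no such vector.}
The map $I+\eta^{-1}Q$ on $E_0$ has all its singular values at least $\eps$, and its determinant has modulus at most $2^d$. So its norm is at most $(2/\eps)^d$. The same applies on $F_0$, and thus
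$$\|Q|E_0\|,\ \|Q^{-1}|F_0\|\le(1+(2/\eps)^d)\,\eta.$$
Let $z=(B^n)^{-1}x_n\in E_0$, and consider the exact orbit $y_i=B^i(z-Q^{-1}x_0)$. We have
$$y_n=x_n-B^nQ^{-1}x_0,\qquad y_\ell=-x_0+Qz.$$
The numbers $|z|$, $|x_n|^{-1}$ and $\|B^n\|$ are bounded in terms of $C$ and $N_1$, while $\eta\le e^{-\delta T}$. For $T$ large, $x_0,\dots,x_{n-1},y_n,\dots,y_{\ell-1},-x_0$ is therefore an $O(\eps)$-chain.
\end{proof}

\begin{corollary}\label{c.descent}
There is $\eps_1=O(\eps)$ such that the following holds for $A$ as in Proposition~\ref{p.flip}, any $\eps'\ge\eps_1$ and any $j\ge1$. If $A$, regarded as a cocycle with period $2^j\ell$, has an $\eps'$-deformation with a horseshoe, then $A$, with period $\ell$, has an $\eps'$-deformation with a conjugate horseshoe.
\end{corollary}

\begin{proof}
The hypotheses on $A$ still hold when $\ell$ is replaced by a multiple, so it is enough to treat $j=1$. Extend the chain of Proposition~\ref{p.flip} by $x_{i+\ell}=-x_i$. The maps $h_i$ of \eqref{e.chain} can be chosen $\ell$-periodic. Take a cut-off of $h_i$ which equals $h_i$ near $\pm A_ix_i$. Follow it by two cut-offs of $h_i^{-1}$, translated so as to be centered at $x_{i+1}$ and $-x_{i+1}$, with small disjoint supports. This gives $\ell$-periodic diffeomorphisms $\psi_i$ such that $\|D\psi_i-I\|\le\eps_1=O(\eps)$ and
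$$\psi_i(A_ix_i+z)=x_{i+1}+z\qquad\text{for all } i\in\ZZ \text{ and all small } z.$$
Since $x_i\ne x_{i+\ell}$, the map $(i,z)\mapsto(i\bmod\ell,\,x_i+z)$ embeds a neighborhood of $\ZZ/2\ell\ZZ\times\{0\}$. It conjugates $(i,z)\mapsto(i+1,A_iz)$ to the deformation defined by the $\psi_i$.

Now let $(\phi_i)_{i\in\ZZ/2\ell\ZZ}$ define an $\eps'$-deformation with a horseshoe. After conjugation by a homothety, the supports and the horseshoe are as close to the origin as we wish. Follow $\psi_i$ by the translates of $\phi_i$ and $\phi_{i+\ell}$ centered at $x_{i+1}$ and $x_{i+1+\ell}$. The resulting deformation, with period $\ell$, contains a copy of the horseshoe. The new maps act only on points where $\psi_i$ is a translation, so at each point the derivative of the composition is a value of $D\psi_i$, $D\phi_i$ or $D\phi_{i+\ell}$. We have thus obtained an $\eps'$-deformation.
\end{proof}

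\subsection{Realizing the rotations}

The first lemma lets us modify the singular values of a product at a definite rate.

\begin{lemma}\label{l.drift}
Let $Q$ be an $O(\eps)$-product of length $n$, and let $\Theta\in G$ be positive with $\|\Theta^{\pm1}\|\le e^\eps$. Then $Q\Theta^{n\ell}k$ is an $O(\eps)$-product of length $n$, for some rotation $k$.
\end{lemma}

\begin{proof}
Write $Q=B^{n\ell}$, where the $B_i$ are the perturbed factors. Fix $0\le i<n\ell$ and let $X=B^{i+1}\Theta^i$. By polar decomposition, there is a rotation $k_i$ such that $X^TX\Theta k_i$ is positive. The matrix $h_i:=X\Theta k_iX^{-1}$ belongs to $G$, and it is positive because $X^Th_iX$ is. If $h_iv=\mu v$ with $v\neq0$, then
$$\mu X^Tv=(h_iX)^Tv=k_i^{-1}\Theta X^Tv,$$
so $e^{-\eps}\le\mu\le e^\eps$. Hence $\|h_i-I\|=O(\eps)$. Finally, $h_iB^{i+1}\Theta^i=B^{i+1}\Theta^{i+1}k_i$ gives by induction $(h_iB_i)\cdots(h_0B_0)=B^{i+1}\Theta^{i+1}k_i\cdots k_0$.
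\end{proof}

\begin{proposition}\label{p.rotation}
Let $A$ be a cocycle bounded by $C$ with no $N_0(C,\eps)$-dominated splitting. There are $m\ge1$ and $c>0$ such that $ck$ is an $O(\eps)$-product of length $m$ for every rotation $k$.
\end{proposition}

\begin{proof}
For an invertible $Q$, set $\bar Q=|\det Q|^{-1/d}Q$ and $\Phi(Q)=\sum_{j=1}^{d-1}\log\|{\wedge^j}\bar Q\|$. Let $s_1\ge\dots\ge s_d$ be the singular values of $\bar Q$ and let $\gamma=\max_j\log(s_j/s_{j+1})$. Each term of $\Phi(Q)$ lies between $0$ and $d\log s_1\le d^2\gamma$. Thus
\begin{equation}\label{e.Phi}
\log\|\bar Q^{\pm1}\|\le\Phi(Q)\le d^3\gamma.
\end{equation}

\smallskip\noindent{\bf Step 1. A product with small distortion.}
Write $\bar Q=U_1DU_2$, with $U_1,U_2$ orthogonal and $D=\diag(s_1,\dots,s_d)$. Let $j$ realize $\gamma$. Lemma~\ref{l.transition} gives a product $\tau$ sending a non-zero vector of $U_1(\RR^j\times\{0\})$ into $U_2^{-1}(\{0\}\times\RR^{d-j})$. This means that the upper left $j\times j$ minor of $U_2\bar\tau U_1$ vanishes. Every $j\times j$ minor of $D(U_2\bar\tau U_1)D$ therefore has modulus at most $\|\bar\tau\|^j(s_1\cdots s_j)^2e^{-\gamma}$. For the other exterior powers we use submultiplicativity. As $\tau$ has bounded length, we get a constant $c_0$, independent of $Q$, such that
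$$\Phi(Q\tau Q)\le2\Phi(Q)-\gamma+c_0\le(2-d^{-3})\Phi(Q)+c_0.$$
Start from $P$ and repeat the operation $Q\mapsto Q\tau Q$. After $i$ steps we have an $O(\eps)$-product of length at least $2^i$, with the same implied constant at each step, and $\Phi=o(2^i)$. So some $O(\eps)$-product $Q$, of length $n$, satisfies $\Phi(Q)\le\eps n\ell$.

\smallskip\noindent{\bf Step 2. Removing the distortion.}
By \eqref{e.Phi}, the polar decomposition of $\bar Q$ reads $U\Theta^{-n\ell}$, with $\Theta$ as in Lemma~\ref{l.drift}. That lemma shows that a positive multiple of an orthogonal matrix $Uk$ is an $O(\eps)$-product. Some positive power of $Uk$ is a rotation $\eps$-close to $I$. Correcting the last factor, we find that $c_1I$ is an $O(\eps)$-product of some length $n_1$, with $c_1>0$. So is $c_1\kappa$, for each rotation $\kappa$ with $\|\kappa-I\|\le\eps$. Since the group of rotations is compact and connected, there is $r\geq1$ such that all its elements have the form $\kappa^r$. Take $m=rn_1$ and $c=c_1^r$.
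\end{proof}

\subsection{Creating exponents of both signs}

The next lemma serves only in the case $\Delta(f,p)=0$. Here $A$ denotes the derivative of $f$ along a periodic orbit, written in orthonormal bases (symplectic ones in the symplectic case), and $C$ bounds $\|Df^{\pm1}\|$.

\begin{lemma}\label{l.saddle}
Given $f$ and a small $\delta>0$, there is $T$ such that, for any orbit of minimal period $\ell\ge T$, some cocycle $B_i=h_iA_i$ with period $\ell$, $h_i\in G$ and $\|h_i-I\|=O(\delta)$ satisfies $\Delta(B)>0$.
\end{lemma}

\begin{proof}
Passing to $f^{-1}$ if necessary, we assume $|\det P|\le1$. It is then enough to create an eigenvalue of modulus larger than $1$. Fix $m$ with $\delta(1+\delta)^m\ge2e$.

Only finitely many periodic orbits give $\log\|Df^m\|$ an average smaller than $-1$. Indeed, such an orbit contains an $f^m$-cycle with the same property. Starting where the Birkhoff sums of $1+\log\|Df^m\|$ along this cycle are maximal, we find a point $x$ with $\prod_{j<n}\|Df^m(f^{jm}x)\|\le e^{-n}$ for all $n$. By uniform continuity of $Df^m$, the orbit attracts a ball around $x$ whose radius depends only on $f$ and $m$. The balls attracted by distinct orbits are disjoint.

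Let $T$ exceed the periods of these orbits and put $n=\lfloor\ell/m\rfloor$. By averaging, we can choose the origin of time so that $\prod_{j<n}\|A^m_{jm}\|\ge e^{-n}$. Let $v_j$ be a unit vector most expanded by $A^m_{jm}$. For any $x$, one of the vectors $x'=x\pm\delta|x|v_j$ satisfies $|A^m_{jm}x'|\ge\delta\|A^m_{jm}\|\,|x|$. Start from $v_0$, make this jump at each time $jm$ with $0<j<n$, and also multiply by $1+\delta$ at every step. This is an $O(\delta)$-chain whose norm at time $nm$ is at least $2^n$. By \eqref{e.chain}, some $O(\delta)$-product $Q$ of length $1$ has $\|Q\|\ge2^nC^{-m}$.

Finally, $Q\mapsto\sup\{|\tr(hQ)|:h\in G,\ \|h-I\|\le\delta\}$ is a norm on matrices: if it vanishes at $Q$, then by analyticity $\tr(hQ)=0$ on all of $G$, which spans the space of matrices. So, for $T$ large, some such $hQ$ has $|\tr(hQ)|>d$, and hence an eigenvalue of modulus larger than $1$.
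\end{proof}

\section{Proof of the Main Theorem}\label{s.main}

The Main Theorem will follow by rescaling from a uniform statement about cocycles.

\begin{theorem}\label{t.linear}
Given $d\ge2$, $C>1$ and $\eps>0$, there are $N,T\ge1$ with the following property. Any cocycle $A$ bounded by $C$, with period $\ell\ge T$, no $N$-dominated splitting and $\Delta(A)>0$, has an $\eps$-deformation with a horseshoe of entropy larger than $\Delta(A)$.
\end{theorem}

\begin{remark}
The assumption $\Delta(A)>0$ cannot be dropped, since all small deformations of $A_i=\frac12I$ are contractions. This is why Lemma~\ref{l.saddle} uses the fixed diffeomorphism $f$.
\end{remark}

\subsection{The horseshoe}

Let $d=u+s$ with $u,s\ge1$, and let $\mu_1,\dots,\mu_d$ be non-zero real numbers. We consider a weighted cyclic permutation $W$ and a shear $S$:
$$We_j=\mu_je_{j+1}\quad(e_{d+1}:=e_1),\qquad S(x)=x+\eps\sin(x_{u+1})\,e_1.$$
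Set $a=\mu_1\cdots\mu_u$ and $b=\mu_{u+1}\cdots\mu_d$.

\begin{proposition}\label{p.horseshoe}
If an integer $L\ge d$ satisfies $16L(|a|^{-1}+|b|)\le\eps$, then $S\circ W$ has a horseshoe conjugate to the full shift on $L$ symbols.
\end{proposition}

\begin{proof}
Let $(x^t)_{t\in\ZZ}$ be an orbit and put $y_t=x^t_{u+1}$. For $j<d$ we have $x^{t+1}_{j+1}=\mu_jx_j^t$, so $x_j^t$ is a fixed non-zero multiple of $y_{t+u+1-j}$ for each $1\le j\le d$. We may therefore use $(y_{t-s+1},\dots,y_{t+u})$ as linear coordinates of $x^t$. Moreover $y_{t+u}=ax_1^t$ and $x_1^t=by_{t-s}+\eps\sin y_t$. The orbits thus correspond to the solutions of
\begin{equation}\label{e.recurrence}
\sin y_t=\eps^{-1}\big(a^{-1}y_{t+u}-b\,y_{t-s}\big),\qquad t\in\ZZ.
\end{equation}
Put $\theta=\eps^{-1}(|a|^{-1}+|b|)\le1/(16L)$.

\paragraph{The coding.}
For $1\le\nu\le L$, let $J_\nu=[2\pi\nu-1,2\pi\nu+1]\subset[0,8L]$. Fix $(\nu_t)\in\{1,\dots,L\}^\ZZ$. On $\prod_tJ_{\nu_t}$, the right-hand side of \eqref{e.recurrence} has modulus at most $1/2$, and the equation is equivalent to
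$$y_t=2\pi\nu_t+\arcsin\big(\eps^{-1}(a^{-1}y_{t+u}-b\,y_{t-s})\big).$$
This formula defines a map of $\prod_tJ_{\nu_t}$ into itself which is $2\theta$-Lipschitz for the supremum distance. So there is exactly one solution, and it has $|y_t-2\pi\nu_t|\le\pi/6<1$. Consequently, the maximal invariant set $\Lambda$ in $\{x:x_{u+1}\in\bigcup_\nu J_\nu\}$ is compact and lies in the interior of this set. The itinerary map is a continuous bijection from $\Lambda$ to the full shift, hence a conjugacy.

\paragraph{Hyperbolicity.}
A tangent orbit over $\Lambda$ is a solution of
$$\xi_t\cos y_t=\eps^{-1}(a^{-1}\xi_{t+u}-b\,\xi_{t-s}).$$
As $\cos y_t\ge1/2$, it satisfies $\xi_t^2\le4\theta^2(\xi_{t+u}^2+\xi_{t-s}^2)\le\frac1{2d}(\xi_{t+u}^2+\xi_{t-s}^2)$. Consider the non-degenerate quadratic form whose value on the tangent vector at time $t$ is
$$q_t=\sum_{j=1}^u(u+1-j)\,\xi_{t+j}^2-\sum_{j=0}^{s-1}(s-j)\,\xi_{t-j}^2.$$
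Then
$$q_t-q_{t-1}=\sum_{-s\le j\le u,\ j\ne0}\xi_{t+j}^2-d\,\xi_t^2\ \ge\ \frac12\sum_{-s\le j\le u,\ j\ne0}\xi_{t+j}^2,$$
which is positive unless the tangent orbit is zero. The cone criterion applies.
\end{proof}

\subsection{Proof of Theorem~\ref{t.linear}}

It suffices to construct an $O(\eps)$-deformation. Take $N,T$ from Proposition~\ref{p.flip} and, for the given cocycle, $m,c$ from Proposition~\ref{p.rotation}. Let $u=d/2$ in the symplectic case; otherwise let $u$ be the number of positive exponents. Put $s=d-u$. In both cases $u,s\ge1$, the $u$ largest exponents add up to $\Delta^+$, and the others add up to $-\Delta^-$. We introduce
\begin{itemize}
\item[--] the positive matrix $\Theta=\diag(e^{\eps/u}I_u,\,e^{-\eps/s}I_s)\in G$,
\item[--] the rotation $\sigma$ given by $\sigma e_j=e_{j+1}$ for $j<d$ and $\sigma e_d=(-1)^{d-1}e_1$.
\end{itemize}
The shear $S$ is the time-one map of the field $\eps\sin(x_{u+1})e_1$. This field preserves $\omega$: it is divergence free, and it is Hamiltonian when $u=d/2$.

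\paragraph{The return map.}
For $j$ large, let $n=2^j-m$. Write $P^n=k_1Dk_2$, with $k_1,k_2$ rotations and the $u$ entries of $D$ of largest modulus in the first positions. By Lemma~\ref{l.drift}, applied to $P^n$ and $k_2^{-1}\Theta k_2$, there is a rotation $k_3$ such that $k_1D\Theta^{n\ell}k_3$ is an $O(\eps)$-product of length $n$. Multiply it on the left by $c\,k_3^{-1}\sigma k_1^{-1}$, which is an $O(\eps)$-product of length $m$. We obtain an $O(\eps)$-product of length $2^j$ equal to
$$k_3^{-1}Wk_3,\qquad\text{where } W:=c\,\sigma D\Theta^{n\ell}.$$
Follow its last factor by $k_3^{-1}Sk_3$. This defines a diffeomorphism of $\ZZ/2^j\ell\ZZ\times\RR^d$ whose return map to the fiber over $0$ is conjugate to $S\circ W$.

\paragraph{The entropy.}
The matrix $W$ is a weighted cyclic permutation. By Gelfand's formula for ${\wedge^u}P$ and ${\wedge^d}P$, the numbers $a,b$ associated with it satisfy
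$$\frac{\log|a|}{2^j\ell}\longrightarrow\Delta^++\eps,\qquad\frac{\log|b|}{2^j\ell}\longrightarrow-\Delta^--\eps\qquad(j\to\infty).$$
Let $L$ be the integer part of $\eps/(16(|a|^{-1}+|b|))$. For $j$ large, Proposition~\ref{p.horseshoe} applies, and the iterates of $k_3^{-1}\Lambda$ form a horseshoe with entropy $\log L/(2^j\ell)$. This number tends to $\Delta(A)+\eps$. We fix $j$ such that it exceeds $\Delta(A)$.

\paragraph{Conclusion.}
Replace the linear perturbations $h_i$ and the shear by cut-offs (Lemma~\ref{l.cutoff}), with a radius so large that nothing changes near the horseshoe. We get an $O(\eps)$-deformation of $A$ regarded with period $2^j\ell$. Corollary~\ref{c.descent} turns it into an $O(\eps)$-deformation with period $\ell$, having a conjugate horseshoe. \qed

\subsection{Back to the manifold}

A change of Riemannian metric only affects the value of $N$. In the conservative cases we may thus assume that every tangent space has an orthonormal basis in which the invariant form is standard. Let $C>1$ bound $\|Df^{\pm1}\|$. Choose a small $\eps>0$ such that $\phi\circ f\in\cU$ for every diffeomorphism $\phi$ that is $3\eps$-close to the identity in the $C^1$-distance.

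Let $p$ have minimal period $\ell$. For $i\in\ZZ/\ell\ZZ$, take a chart $\chi_i$ sending $f^i(p)$ to $0$, with isometric derivative at this point. In the conservative cases we take charts sending the invariant form to $\omega$. Put $f_i=\chi_{i+1}\circ f\circ\chi_i^{-1}$ and $A_i=Df_i(0)$. The cocycle $A$ is bounded by $C$ and $\Delta(A)=\Delta(f,p)$. By uniqueness, $A$ has an $N$-dominated splitting if and only if the orbit of $p$ has one.

\medskip\noindent{\bf Step 1.} \emph{There are $N,T$, depending only on $f$ and $\eps$, such that if $\ell\ge T$ and $A$ has no $N$-dominated splitting, then $A$ has a $2\eps$-deformation with a horseshoe of entropy larger than $\Delta(f,p)$.}

\smallskip
Let $N_1,T_1$ be given by Theorem~\ref{t.linear} for $2C$ and $\eps$, and let $\delta_0,N$ be given by persistence for $2C$ and $N_1$. Fix $\delta$ small compared with $\delta_0$ and $\eps$, and take $T\ge T_1$ as in Lemma~\ref{l.saddle}. If $\Delta(A)>0$, Theorem~\ref{t.linear} applies to $A$. If $\Delta(A)=0$, it applies to the cocycle $B_i=h_iA_i$ of Lemma~\ref{l.saddle}, which is bounded by $2C$ and has no $N_1$-dominated splitting. In the resulting deformation $(i,x)\mapsto(i+1,\phi_i(h_iA_ix))$, replace each $h_i$ by a cut-off with large radius. This keeps the horseshoe and gives a $2\eps$-deformation of $A$.

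\medskip\noindent{\bf Step 2.} \emph{Rescaling.}

\smallskip
Let $(\phi_i)$ define the deformation of Step 1. For small $r>0$, let $\phi^{(r)}$ be the diffeomorphism of $M$ given by $x\mapsto r\phi_i(x/r)$ in each chart $\chi_{i+1}$, and by the identity elsewhere. As $r\to0$, its support shrinks to the orbit of $p$, and it is eventually $3\eps$-close to the identity. So $g_r:=\phi^{(r)}\circ f$ belongs to $\cU$, and it preserves the invariant form in the conservative cases. In the charts $r^{-1}\chi_i$, the map $g_r$ reads
$$(i,x)\longmapsto\big(i+1,\ \phi_i(r^{-1}f_i(rx))\big).$$
As $r\to0$, this converges to the deformation $(i,x)\mapsto(i+1,\phi_i(A_ix))$ in the $C^1$-topology on compact sets. By stability, for small $r$ the map $g_r$ has a horseshoe $K$ with $\htop(g_r,K)>\Delta(f,p)$, at distance at most a constant times $r$ from the orbit of $p$. Taking $r$ small enough, both $K$ and the support of $g_r\circ f^{-1}=\phi^{(r)}$ lie in $V$. The Main Theorem is proved. \qed

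\end{document}
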